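\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Av}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sub}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
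\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exotic coactions and products of large ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 22D25, 43A30}
\keywords{coaction, crossed-product duality, Fourier-Stieltjes algebra, exotic group $C^*$-algebra}

\begin{abstract}
By a theorem of Kaliszewski, Landstad, and Quigg, a coaction satisfies $E$-crossed product duality exactly when it is $E$-determined from its maximalization. We show that in many cases it is enough to be $E$-determined from any coaction at all. Let $G$ be a discrete group that is linear and nonamenable, or that acts nonelementarily on a hyperbolic space, and let $F$ be a large ideal of $B(G)$ containing the $\ell^q$-ideal $E_q$ for some $q>2$. If $C^*_F(G)$ is determined from a coaction by a proper ideal $E$, then $E=F$ and that coaction is the maximalization. The conclusion $E=F$ extends to crossed products by actions with an invariant state. The reason is that $E_q$ never lies in the weak* closed span of a product of two proper large ideals. We deduce answers to the questions of the same authors on coactions determined twice, on products of $L^p$-ideals, and on squares of ideals.
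\end{abstract}
\maketitle

\section{Introduction}

If $(A,\delta)$ is a coaction of a locally compact group $G$ and $E$ is a large ideal of the Fourier-Stieltjes algebra $B(G)$, the elements of $A$ annihilated by $E$ form an ideal, and $\delta$ passes to the quotient. Kaliszewski, Landstad, and Quigg \cite{KLQ} say that the new coaction is \emph{$E$-determined from} $(A,\delta)$. Their main theorem states that a coaction satisfies $E$-crossed product duality if and only if it is $E$-determined from its maximalization. Buss and Echterhoff proved the ``if'' direction independently \cite[Theorem~5.1]{BE}. It is natural to ask what is special about the maximalization. Can an exotic coaction also be determined by an ideal from something smaller?

For group algebras this is a question about products. Write $[EF]$ for the weak* closed span of $EF$. Then $C^*_{F}(G)$ is $E$-determined from $C^*_{F_1}(G)$ precisely when $[F_1E]=F$ \cite[Corollary~7.6]{KLQ}. The test case is the weak* closure $E_p$ of $L^p(G)\cap B(G)$. H\"older's inequality gives
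\[
[E_pE_r]\subset E_q\qquad\text{when }\frac1p+\frac1r=\frac1q,
\]
and for $SL_2(\mathbb R)$ equality holds. Whether equality always holds, and whether a suitable $E$ exists whenever $F\subset F_1$, were left open in \cite[Questions~7.1 and~7.5, Remark~8.3]{KLQ}, even for free groups.

We show that discrete groups behave in the opposite way. We work with a class $\PP$ of groups (Definition~\ref{class}) that contains all nonamenable linear groups and all groups acting nonelementarily on a hyperbolic space. Let $G\in\PP$, let $F$ be a large ideal containing $E_q$ for some $q>2$, and let $\alpha$ be an action of $G$ on $B$ with an invariant state. Our main result, Theorem~\ref{main}, says that for a large ideal $E\ne B(G)$ the following properties of the dual coaction on $B\rtimes_{\alpha,F}G$ are equivalent:
\begin{itemize}
\item it satisfies $E$-crossed product duality;
\item it is $E$-determined from its maximalization;
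\item it is $E$-determined from \emph{some} coaction;
\item $E=F$.
\end{itemize}
When $B=\C$, the coaction in the third condition has to be the maximalization. Behind this is Theorem~\ref{prime}: for $G\in\PP$ and $q>2$,
\[
E_q\subset[EF]\quad\Longrightarrow\quad E=B(G)\ \text{ or }\ F=B(G).
\]
Both results fail for $q=2$, and both fail for $SL_2(\mathbb R)$. For \emph{every} discrete group containing $\F_2$ we obtain $E_q\not\subset[E_pE_r]$ whenever $q>2$, however large the finite exponents $p$ and $r$ are. We do not classify all the coactions that are determined by ideals.

The closest earlier result that we know is \cite[Proposition~8.4]{KLQ}, which says that $[E_p^2]\ne E_p$ for free groups when $2<p<\infty$. It rests on Okayasu's theorem \cite{Oka} that the $\ell^p$-completions of Brown and Guentner \cite{BG} are distinct. Later work on these ideals includes \cite{Wie,FTW}. A comparison of exponents cannot tell $[E_pE_r]$ from $E_q$, and we use matrix-valued positive definite functions instead.

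The proof has two halves. The first builds $\ell^q$-representations in which prescribed group elements almost fix prescribed subspaces. It adapts the free products of positive definite functions of Haagerup \cite{Haa} and Bo\.zejko \cite{Boz} to groups that are not free products. Ping-pong conditions like ours appear in \cite{BCH,Oza}, and the splitting into creation and annihilation operators is familiar from \cite{HP}. The second half shows that, for well-chosen subspaces, a tensor product can imitate this behavior only if one of its factors has almost invariant states. The idea here is monogamy of entanglement, as used in \cite{TFKW} and in uncloneable encryption \cite{BC,ARS}. We also borrow the conditional min-entropy \cite{KRS}, measurements that extract randomness \cite{BFW}, a small-bias set from \cite{AGHP}, and the mutually unbiased bases of \cite{WF}. What we need from quantum information theory is proved below.

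Section~\ref{prelim} fixes notation, and Section~\ref{pingpong} supplies the group theory. The two halves of the proof occupy Sections~\ref{reps} and~\ref{tensor}, and they are joined in Section~\ref{products}. In Section~\ref{duality} we prove the main theorem. Finally, in Section~\ref{twice} we return to the questions raised in \cite{KLQ}.

\section{Preliminaries}\label{prelim}

Except in Remarks~\ref{sharp}, $G$ is a discrete group. Our references for coactions are \cite{EKQ,KLQ}. Tensor products of $C^*$-algebras are minimal. Representations of $G$ are unitary and are identified with their integrated forms.

A \emph{large ideal} is a nonzero, weak* closed, translation invariant ideal $E$ of $B(G)$. It contains $B_r(G)=C^*_r(G)^*$. Let $q_E:C^*(G)\to C^*_E(G)=C^*(G)/{}^\perp E$ be the quotient map. For a coaction $(A,\delta)$ put
\[
\JJ_\delta(E)=\ker(\id\otimes q_E)\circ\delta .
\]
A coaction $(A',\delta')$ is \emph{$E$-determined from} $(A,\delta)$ if there is an equivariant surjection $A\to A'$ with kernel $\JJ_\delta(E)$. When $(A,\delta)$ is the maximalization of $(A',\delta')$, we use the maximalizing map. The coaction $(A,\delta)$ satisfies \emph{$E$-crossed product duality} if the kernel of the canonical surjection
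\[
A\rtimes_\delta G\rtimes_{\widehat\delta}G\to A\otimes\mathcal K(\ell^2(G))
\]
is the ideal $\JJ(E)$ for the double dual coaction. For an action $(B,\alpha)$ we write $B\rtimes_{\alpha,E}G=(B\rtimes_\alpha G)/\JJ_{\widehat\alpha}(E)$.

An equivariant surjection is a \emph{large quotient} if it induces an isomorphism of crossed products. Every $E$-determined quotient is large \cite[Observation~3.10, Lemma~4.7]{KLQ}. A maximalization is a large quotient map from a maximal coaction. It exists and is unique up to isomorphism, and dual coactions on full crossed products are maximal \cite{EKQ}.

\begin{thm}[{\cite[Theorem~4.6]{KLQ}}]\label{KLQthm}
For a large ideal $E$, a coaction satisfies $E$-crossed product duality if and only if it is $E$-determined from its maximalization.
\end{thm}

Elementary tensors of functionals separate the points of a minimal tensor product. Hence, for representations $\rho$ and $\sigma$ of $G$,
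\begin{equation}\label{kernel}
\bigl(\ker(\rho\otimes\sigma)\bigr)^\perp=\bigl[(\ker\rho)^\perp(\ker\sigma)^\perp\bigr].
\end{equation}
For $1\le p<\infty$ let $E_p$ be the weak* closure of $\ell^p(G)\cap B(G)$. These large ideals increase with $p$, and $E_p=B_r(G)$ for $p\le2$. By \cite[Proposition~8.2]{KLQ},
\begin{equation}\label{holder}
E_pE_r\subset E_q\qquad\text{if }1/p+1/r=1/q .
\end{equation}

For a large ideal $E$, let $\Sub_E$ be the set of subgroups $H\le G$ whose characteristic function $1_H$ lies in $E$. Thus $G\in\Sub_E$ if and only if $E=B(G)$. A \emph{density operator} is a positive operator of trace $1$.

\begin{lem}\label{subgroups}
Let $E$ be a large ideal.
\begin{enumerate}
\item The set $\Sub_E$ is closed under passing to subgroups, to overgroups of finite index, and to directed unions.
\item Let $\rho$ be a representation with $\ker\rho={}^\perp E$, and let $H$ be generated by finitely many elements $h_y$. Suppose that for every $\epsilon>0$ there is a density operator $\beta$ with $\|\rho(h_y)\beta\rho(h_y)^*-\beta\|_1\le\epsilon$ for all $y$. Then $H\in\Sub_E$.
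\end{enumerate}
\end{lem}

\begin{proof}
(1) The characteristic function of any subgroup is positive definite. The three assertions therefore follow, respectively, because $E$ is an ideal, is translation invariant, and is weak* closed.

(2) The function $x\mapsto\tr\bigl(\rho(x)\beta^{1/2}\rho(x)^*\beta^{1/2}\bigr)$ is a normalized positive definite coefficient of $\rho\otimes\bar\rho$, so it lies in $E$ by \eqref{kernel}. By the Powers-St\o rmer inequality its value at $h_y$ is at least $1-\epsilon/2$. As $\epsilon\to0$, these functions have a weak* cluster point $f\in E$ that is positive definite with $f(e)=f(h_y)=1$. Then $f=1$ on $H$, and $1_H=f1_H\in E$.
\end{proof}

A homeomorphism $g$ of a metrizable space has \emph{north-south dynamics}, with distinct \emph{poles} $v_+$ and $v_-$, if the following holds. For every closed set $Z$ not containing $v_\mp$ and every neighborhood $O$ of $v_\pm$, we have $g^{\pm n}Z\subset O$ for all large $n$.

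\begin{defn}\label{class}
A group belongs to the class $\PP$ if at least one of the following holds:
\begin{enumerate}
\item[(a)] it acts by homeomorphisms on a metrizable space, and some element has north-south dynamics with both poles in infinite orbits;
\item[(b)] it has a finite-dimensional linear representation, over some field, with nonamenable image.
\end{enumerate}
\end{defn}

Neither the action nor the representation has to be faithful. A loxodromic isometry of a geodesic hyperbolic space has north-south dynamics on the Gromov boundary \cite[Section~6.1]{DSU}. So (a) holds for every group that acts \emph{nonelementarily} on such a space, by which we mean with two loxodromic elements having no common fixed point at infinity. In particular $\PP$ contains the nonabelian free groups and all acylindrically hyperbolic groups.

\section{Ping-pong families}\label{pingpong}

\begin{defn}
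A finite family $(h_y)_{y\in Y}$ in $G$ is a \emph{ping-pong family} if there is an integer $k\ge1$ with the following property. For every finite set $J$ there are elements $g_j\in G$ and subsets $U_j\subset D_j\subset G$ ($j\in J$) such that
\begin{enumerate}
\item[(P1)] $U_i\cap D_j=\emptyset$ for $i\ne j$;
\item[(P2)] no point lies in more than $k$ of the sets $D_j$;
\item[(P3)] $g_jh_y^lg_j\inv(G\setminus D_j)\subset U_j$ for all $j$, all $y$, and all $l\ne0$.
\end{enumerate}
\end{defn}

Taking $|J|>k$ shows that each $h_y$ has infinite order. The $h_y$ need not generate a free group, and they may be repeated. If a subgroup $H$ contains the $h_y$ and the $g_j$, it suffices to find the sets $U_j,D_j$ in a nonempty $H$-set $X$, since we can pull them back along an $H$-equivariant map $G\to X$.

\begin{lem}\label{dynamics}
Let a subgroup $H\le G$ act by homeomorphisms on a metrizable space $X$. Let $g\in H$, let $X_\pm\subset X$ be closed, and let $v_\pm\in X_\pm\setminus X_\mp$. Call the $H$-translates of $X_\pm$ \emph{walls}, and assume the following.
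\begin{enumerate}
\item If $Z$ is closed and disjoint from $X_\mp$, and $O$ is a neighborhood of $v_\pm$, then $g^{\pm n}Z\subset O$ for all large $n$.
\item Given finitely many points and finitely many walls, there is $x\in H$ such that $x$ and $x\inv$ both move all these points off all these walls.
\item There is $k$ such that for every finite set $J$ there are $t_j\in H$ and open sets $U_j\subset D_j\subset X$ satisfying \textup{(P1)} and \textup{(P2)}, with $t_jv_-\in U_j$ and $t_jX_-\subset D_j$.
\end{enumerate}
Then every finite subset of $H$ lies in the subgroup generated by a ping-pong family.
\end{lem}

\begin{proof}
The set
\[
\Omega=\{x\in H:xv_+\notin X_-,\ x\inv v_-\notin X_+\}
\]
contains $e$. By (2), for every $a\in H$ there is $x\in\Omega$ with $ax\in\Omega$. So the given finite set lies in the group generated by finitely many elements $x_y\in\Omega$, and we include $e$ among them.

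Use (2) again to find $z\in H$ such that the point $v=zv_+$ and the wall $W=zX_+$ satisfy
\[
v\notin X_-,\qquad x_y\inv v\notin X_+,\qquad x_yv_+\notin W,\qquad v_-\notin W
\]
for all $y$. Choose closed neighborhoods $O$ of $v$ and $O_\pm$ of $v_\pm$ so small that
\begin{itemize}
\item $O\cup x_yO_+$ misses $X_-$ for all $y$;
\item $x_y\inv(O\cup O_-)$ misses $X_+$ for all $y$;
\item $Z=O_-\cup\bigcup_yx_yO_+$ misses $W$.
\end{itemize}
By (1), for large $n$ the elements $h_y=x_yg^n$ satisfy
\[
h_y(O\cup x_yO_+)\subset x_yO_+\quad\text{and}\quad h_y\inv(O\cup O_-)\subset O_- .
\]
Thus $h_y^lO\subset Z$ for all $l\ne0$. The group generated by the $h_y$ contains $g^n$, and hence contains every $x_y$.

Given $J$, take $t_j,U_j,D_j$ from (3), and put $g_j=t_jg^{-n'}z\inv$. The closed set $t_j\inv(X\setminus D_j)$ misses $X_-$, and the closed set $z\inv Z$ misses $X_+$. So for large $n'$ we have $g_j\inv(X\setminus D_j)\subset O$ and $g_jZ\subset U_j$. This gives (P3).
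\end{proof}

For linear groups we use the following result, which is the core of the proof of the Tits alternative \cite[Sections~3--4]{Tits}; see also \cite[Section~4]{BrGe}. A finitely generated linear group that is not virtually solvable has a subgroup of finite index with an irreducible representation in $PGL(V)$, where $V$ is a vector space of finite dimension at least $2$ over a local field, with two further properties. The image is Zariski connected. It also contains an element $g$ such that each of $g$ and $g\inv$ has only one eigenvalue of largest modulus, counted with multiplicity.

\begin{prop}\label{supply}
Let $H\le G$ belong to $\PP$. Then every finitely generated subgroup of $H$ has a subgroup of finite index that is contained in the group generated by a ping-pong family.
\end{prop}

\begin{proof}
In case (a) of Definition~\ref{class}, apply Lemma~\ref{dynamics} with $X_\pm=\{v_\pm\}$. Condition (1) is the north-south dynamics. The elements $x$ that violate (2) lie in finitely many cosets of subgroups of infinite index, and these cannot cover $H$ by Neumann's lemma \cite{Neu}. For (3), with $k=1$, choose the points $t_jv_-$ distinct, and let the sets $U_j=D_j$ be disjoint neighborhoods of them.

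In case (b), enlarge the given subgroup to a finitely generated subgroup $H_1\le H$ with nonamenable image. Tits' result provides a subgroup $H_0$ of finite index in $H_1$ acting on $X=\mathbb P(V)$, together with an element $g\in H_0$. Let $v_\pm$ be the dominant eigenline of $g^{\pm1}$, and let $X_\mp$ be the $g$-invariant hyperplane complementary to $v_\pm$. Then $v_\pm\in X_\pm\setminus X_\mp$, and (1) holds.

For a point $v$ and a hyperplane $W$, each of the conditions $xv\in W$ and $x\inv v\in W$ defines a Zariski closed subset of the image of $H_0$. This subset is proper, by irreducibility. A Zariski connected group is not a finite union of proper closed subsets, so (2) holds.

Using (2), choose the $t_j$ one at a time so that $t_iv_-\notin t_jX_-$ for $i\ne j$, and so that each new hyperplane $t_jX_-$ misses some point of every nonempty intersection of earlier ones. Then any $\dim V$ of these hyperplanes have empty intersection. By compactness, small neighborhoods give (3) with $k=\dim V-1$. Since $H_0$ is finitely generated, Lemma~\ref{dynamics} finishes the proof.
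\end{proof}

\section{$\ell^q$-representations}\label{reps}

\begin{prop}\label{construction}
Let $(h_y)_{y\in Y}$ be a ping-pong family, let $q>2$, and let $\eta>0$. There is $c>0$ with the following property.

Let $R$ be a finite-dimensional Hilbert space and $J$ a finite set. Let $P_{j,y}$ \textup($j\in J$, $y\in Y$\textup) be projections on $R$ such that each $P_j=\sum_yP_{j,y}$ is a projection. Suppose that
\[
\sum_jP_j\le m\quad\text{and}\quad\|P_iP_j\|\le\gamma\ \text{ for }i\ne j,
\]
where $0<\gamma\le c$ and $m\gamma^{q-2}\le c$. Then there are $g_j\in G$ and a positive definite function $\Psi:G\to\LL(R)$, with matrix entries in $\ell^q(G)$, such that $\|\Psi(e)-1\|\le\eta$ and
\[
\re\bigl(P_{j,y}\Psi(g_jh_yg_j\inv)P_{j,y}\bigr)\ge(1-\eta)P_{j,y}\qquad\text{for all }j,y.
\]
\end{prop}

\begin{proof}
Choose $\tau\le\eta/3$ with $1/\tau$ an integer greater than $1$. Put
\[
\Theta=\{h_y^l:y\in Y,\ 0<|l|\le1/\tau\}\quad\text{and}\quad\nu=2k|\Theta| .
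\]
The constant $c$ will depend only on $\tau$, $k$, $|\Theta|$, and $q$.

Define $\phi_y:G\to[0,1]$ by $\phi_y(h_y^l)=(1-\tau)(1-\tau|l|)$ for $0<|l|\le1/\tau$, and by $\phi_y=0$ elsewhere. Since the Fej\'er kernel is nonnegative, $\lambda(\phi_y)\ge-(1-\tau)$, where $\lambda$ is the left regular representation. Take $g_j,U_j,D_j$ as in (P1)--(P3). For $\theta\in\Theta$ put
\[
T_{j,\theta}=\sum_y\phi_y(\theta)P_{j,y},\qquad\text{so that }0\le T_{j,\theta}\le P_j .
\]

A \emph{word} of length $n\ge1$ is a sequence $w=(j_i,\theta_i)_{i=1}^n$ in $J\times\Theta$ that is \emph{alternating}, meaning that $j_i\ne j_{i+1}$ for all $i$. Its \emph{value} is $s_n\cdots s_1$, where $s_i=g_{j_i}\theta_ig_{j_i}\inv$. Put $T_w=T_{j_n,\theta_n}\cdots T_{j_1,\theta_1}$, and note that $\|T_w\|\le\gamma^{n-1}$. Let $\Psi_n(x)$ be the sum of the $T_w$ over all words of length $n$ with value $x$. Let $\Psi_0(e)=1$ and $\Psi_0(x)=0$ for $x\ne e$. We will show that $\Psi=\sum_{n\ge0}\Psi_n$ has the required properties.

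\smallskip\noindent
\emph{Step 1: at most $\nu^n$ words of length $n$ have a given value $x$.}
Given such a word, put $x_0=e$ and $x_i=s_ix_{i-1}$, so that $x_n=x$. Let $a\in\{0,\dots,n\}$ be the largest index such that $x_{i-1}\in D_{j_i}$ for all $i\le a$. If $x_{i-1}\notin D_{j_i}$, then $x_i\in U_{j_i}$ by (P3), and so $x_i\notin D_{j_{i+1}}$ by (P1). Therefore $x_i\in U_{j_i}$ for all $i>a$.

Fix $a$. Working forward from $x_0$, each of the first $a$ letters can be chosen in at most $k|\Theta|$ ways, by (P2). Working backward from $x_n$, each remaining letter can be chosen in at most $|\Theta|$ ways, because the $U_j$ are disjoint. The total is at most $(n+1)(k|\Theta|)^n\le\nu^n$.

\smallskip\noindent
\emph{Step 2: the estimates.}
By Step~1, $\|\Psi_n(x)\|\le\nu^n\gamma^{n-1}$ for $n\ge1$. Also $\sum_{j,\theta}T_{j,\theta}^2\le|\Theta|m$. So for a unit vector $v\in R$, Step~1 and the Cauchy-Schwarz inequality give
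\[
\sum_x\|\Psi_n(x)v\|^2\le\nu^n\sum_w\|T_wv\|^2\le(\nu^2m)^n .
\]
Combining the two bounds, we get
\[
\sum_x\|\Psi_n(x)v\|^q\le\gamma^{2-q}\bigl(\nu^qm\gamma^{q-2}\bigr)^n .
\]
For small $c$ the series defining $\Psi$ therefore converges in $\ell^q$, and
\[
\|\Psi(x)-\Psi_0(x)-\Psi_1(x)\|\le2\nu^2\gamma\le\tau\qquad\text{for all }x\in G.
\]
We have $\Psi_1(e)=0$. Since every $T_{i,\theta}$ is positive,
\[
\Psi_1(g_jh_yg_j\inv)\ge T_{j,h_y}\ge(1-\tau)^2P_{j,y}.
\]
This proves the two inequalities in the statement.

\smallskip\noindent
\emph{Step 3: a factorization.}
On $\ell^2(G)\otimes R$ put
\[
A_j=\sum_{\theta\in\Theta}\lambda(g_j\theta g_j\inv)\otimes T_{j,\theta}
=\sum_y\lambda(g_j)\lambda(\phi_y)\lambda(g_j)^*\otimes P_{j,y}.
\]
Then $A_j$ is self-adjoint, $\|A_j\|\le|\Theta|$, and $1+A_j\ge\tau$. The convolution operator $\lambda(\Psi_n)=\sum_x\lambda(x)\otimes\Psi_n(x)$ is the sum of all products $A_{j_1}\cdots A_{j_n}$ with alternating indices.

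Regard $U_j$ and $D_j$ as projections on $\ell^2(G)\otimes R$, and put
\[
C_j=A_j(1-D_j),\qquad N_j=D_jA_jD_j,\qquad C=\sum_jC_j .
\]
By (P3) we have $C_j=U_jC_j$, and so $A_j=C_j+N_j+C_j^*$. Moreover
\begin{align}
C_i^*C_j=C_i^*N_j=N_iC_j&=0\qquad\text{for }i\ne j,\label{different}\\
C_jC_j=C_jN_j&=0.\label{same}
\end{align}
Let $\Sigma_b'$ be the sum of all products $N_{j_1}\cdots N_{j_b}$ with alternating indices, with $\Sigma_0'=1$. Put $\Sigma_2=\Sigma_2'-\sum_jC_jC_j^*$, and put $\Sigma_b=\Sigma_b'$ for $b\ne2$. We claim that
\begin{equation}\label{factor}
\lambda(\Psi_n)=\sum_{a+b+a'=n}C^a\,\Sigma_b\,(C^*)^{a'} .
\end{equation}
Indeed, expand an alternating product of the $A_j$. By \eqref{different}, a term survives only if it consists of some $C_j$'s, followed by some $N_j$'s, followed by some $C_j^*$'s. Now expand $C^a\Sigma_b'(C^*)^{a'}$. By \eqref{same} and its adjoint, a surviving term fails to alternate only if $b=0$ and the two middle factors are $C_jC_j^*$. The correction in $\Sigma_2$ removes exactly these terms.

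\smallskip\noindent
\emph{Step 4: the series $\Sigma=\sum_b\Sigma_b$ converges absolutely, and $\Sigma\ge0$.}
Let $Q_j=D_j(1\otimes P_j)$. For $f$ in the range of $Q_j$, put $f'=f-C_j^*f$. Since $f\perp C_j^*f$ and $(1-D_j)A_j(1-D_j)=0$, we have
\[
\ip{(1+N_j-C_jC_j^*)f,f}=\ip{(1+A_j)f',f'}\ge\tau\|f'\|^2\ge\tau\|f\|^2 .
\]
Both $N_j$ and $C_jC_j^*$ are supported on $Q_j$, so
\[
N_j-C_jC_j^*\ge-(1-\tau)Q_j .
\]

Let $\mathbf Q$ be the column operator $(Q_j)_j$. Put $\mathbf N=\diag(N_j)$ and $\Gamma=\mathbf Q\mathbf Q^*-\diag(Q_j)$. Over each point of $G$ the matrix $\Gamma$ has at most $k$ nonzero rows and columns, and its entries have norm at most $\gamma$. Hence $\|\Gamma\|\le k\gamma$ and $\|\sum_jQ_j\|=\|\mathbf Q\|^2\le1+k\gamma$. For $b\ge1$ we have $\Sigma_b'=\mathbf Q^*\mathbf N(\Gamma\mathbf N)^{b-1}\mathbf Q$. So for small $c$ the series converges absolutely, and
\[
\Sigma\ge1-(1+k\gamma)\Bigl(1-\tau+|\Theta|\sum_{b\ge2}(k\gamma|\Theta|)^{b-1}\Bigr)\ge0 .
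\]

\smallskip\noindent
\emph{Step 5: $\Psi$ is positive definite.}
We have $C_j^*=(1-D_j)A_jU_j$, and the $U_j$ are disjoint. So for $a\ge1$ the vector $(C^*)^a(\delta_x\otimes v)$ is a sum of at most $|\Theta|^a$ vectors $\delta_{x'}\otimes T_wv$, where each $w$ is a word of length $a$. Its norm is thus at most $|\Theta|^a\gamma^{a-1}\|v\|$. If $c<1/|\Theta|$ and $f:G\to R$ has finite support, then $f^\sharp=\sum_{a\ge0}(C^*)^af$ converges absolutely. Summing \eqref{factor} over $n$ gives
\[
\sum_{x,x'}\ip{\Psi(x{x'}\inv)f(x'),f(x)}=\sum_n\ip{\lambda(\Psi_n)f,f}=\ip{\Sigma f^\sharp,f^\sharp}\ge0.\qedhere
\]
\end{proof}

\section{Tensor products}\label{tensor}

No group appears in this section. Let $R,\HH_1,\HH_2$ be Hilbert spaces with $R$ finite-dimensional, and let $\tr_R$ be the unnormalized partial trace over $R$. For $i=1,2$ put
\[
\TT_i=\{X\in\LL(R\otimes\HH_i):\tr_R(X^*X)\le1\}.
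\]
We let these operators act on $R\otimes\HH_1\otimes\HH_2$ in the obvious way, and we put
\[
\CC_i=\{\zeta\in R\otimes\HH_1\otimes\HH_2:\|X\zeta\|\le1\text{ for all }X\in\TT_i\}.
\]
Each $\CC_i$ is closed and convex and contains $0$. In the language of \cite{KRS}, a unit vector lies in $\CC_i$ when the min-entropy of $R$ conditioned on $\HH_i$ is nonnegative.

\begin{lem}\label{monogamy}
\begin{enumerate}
\item If $P$ is a projection on $R$, and $a,b$ are unitaries on $\HH_1,\HH_2$, then $(P\otimes a\otimes b)\CC_i\subset\CC_i$.
\item Every unit vector is within distance $2^{-1/2}$ of $\CC_1$ or of $\CC_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Computing $\tr_R$ in a basis that diagonalizes $P$ shows that $\TT_1(P\otimes a)\subset\TT_1$. The unitary $b$ commutes with $\TT_1$. The argument for $\CC_2$ is the same.

(2) Let $X\in\TT_1$ and $X'\in\TT_2$ have matrices $(X_{ki})$ and $(X'_{li})$ in an orthonormal basis of $R$. For vectors $\theta=(\theta_l)$ and $\theta'=(\theta'_k)$ we have
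\[
|\ip{XX'^*\theta,\theta'}|
=\Bigl|\sum_{k,l,i}\ip{(X_{ki}\otimes1)\theta_l,(1\otimes X'_{li})\theta'_k}\Bigr|
\le\|\theta\|\,\|\theta'\|
\]
by the Cauchy-Schwarz inequality. Hence $X'^*\theta\in\CC_1$ whenever $\|\theta\|\le1$.

Let $\xi$ be a unit vector, let $\zeta$ be its nearest point in $\CC_1$, and put $t=\re\ip{\xi-\zeta,\zeta}$. Then $\re\ip{\xi-\zeta,\zeta'}\le t$ for all $\zeta'\in\CC_1$. In particular $t\ge0$, and from
\[
1=\|\zeta\|^2+\|\xi-\zeta\|^2+2t
\]
we get $t\le1$. Taking $\zeta'=X'^*\theta$ shows that $\xi-\zeta\in\CC_2$. So the distances from $\xi$ to $\CC_1$ and $\CC_2$ are at most $\|\xi-\zeta\|$ and $\|\zeta\|$, and the squares of these numbers add up to at most $1$.
\end{proof}

We write $\Av_s$ for the average over a finite set $S$.

\begin{prop}\label{nosplit}
Let $M$ be an odd prime and $Y=\mathbb Z/M\mathbb Z$. Let $\kappa\ge2$ be an integer, and let $0<\epsilon<1$. For every sufficiently large power $L$ of $M$ there are a finite-dimensional Hilbert space $R$, finite sets $S$ and $Z$ with $|S|=L^2$, and projections $P_{s,z,y}$ on $R$, indexed by $S\times Z\times Y$, with the following two properties.
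\begin{enumerate}
\item $\sum_{z,y}P_{s,z,y}=1$ for every $s$. The projections $P_{s,z}=\sum_yP_{s,z,y}$ satisfy $\|P_{s,z}P_{s',z'}\|\le L^{-\kappa/2}$ whenever $(s,z)\ne(s',z')$.
\item Let $a_{s,z,y}$ and $b_{s,z,y}$ be unitaries on any Hilbert spaces $\HH_1$ and $\HH_2$, and put
\[
V_s=\sum_{z,y}P_{s,z,y}\otimes a_{s,z,y}\otimes b_{s,z,y}.
\]
Suppose that $\Av_s\|V_s\xi-\xi\|\le\epsilon^2$ for some unit vector $\xi$. Then there are a pair $(s,z)$ and a density operator $\beta$ on $\HH_1$ such that
\[
\|a_{s,z,y}\,\beta\,a_{s,z,y}^*-\beta\|_1\le144M\epsilon\qquad\text{for all }y\in Y,
\]
or the same holds with $\HH_2$ and the $b_{s,z,y}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put
\[
I=\lceil\epsilon^{-2}\rceil,\qquad K=(2I+1)\kappa+1,\qquad C_K=1+(2K)^{2K}.
\]
Let $L$ be so large that
\begin{equation}\label{largeL}
(C_KM^{2I}/L)^{1/(2K)}\le\epsilon/M .
\end{equation}
Write $\mathsf e(y)=\exp(2\pi iy/M)$.

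\smallskip\noindent
\emph{Step 1: the projections.}
Let $\Bbbk$ be the field with $L$ elements, and let $\chi$ be a nontrivial additive character of $\Bbbk$. For $v=(v',v'')\in\Bbbk^K\times\Bbbk^K$ define a unitary on $R_0=\ell^2(\Bbbk^K)$ by
\[
W(v)f(x)=\chi(v''\cdot x)f(x+v').
\]
Then $W(v_1)W(v_2)\in\mathbb T\,W(v_1+v_2)$, and $\tr W(v)=0$ for $v\ne0$. Since $M$ is odd, $W(v)^M=1$.

Let $S=\Bbbk^2$, and for $s=(\mu,t)\in S$ put
\[
v_s=\mu(1,t,\dots,t^{2K-1})\in\Bbbk^{2K}.
\]
For nonzero $u\in\Bbbk^{2K}$, the number $\Av_s\chi(u\cdot v_s)$ is the proportion of elements of $\Bbbk$ that are roots of a nonzero polynomial of degree less than $2K$. So it lies in $[0,2K/L]$. By Fourier inversion, for independent uniformly distributed $s_1,\dots,s_{2K}\in S$,
\begin{equation}\label{return}
\operatorname{Prob}\Bigl(\sum_i(-1)^iv_{s_i}=0\Bigr)
=L^{-2K}\sum_u\bigl(\Av_s\chi(u\cdot v_s)\bigr)^{2K}\le C_KL^{-2K}.
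\end{equation}
Let $W(v_s)=\sum_y\mathsf e(y)\Pi_{s,y}$ be the spectral decomposition. Some of the $\Pi_{s,y}$ may be zero.

Let $Z$ be the field with $L^\kappa$ elements, with a nontrivial additive character $\chi'$. Fix an injection $s\mapsto t_s$ of $S$ into $Z$. On $R_1=\ell^2(Z)$, let $Q_{s,z}$ be the projection onto the unit vector $x\mapsto L^{-\kappa/2}\chi'(t_sx^2+zx)$. For fixed $s$ these vectors form an orthonormal basis. For $s\ne s'$, the formula for the modulus of a quadratic Gauss sum gives $\|Q_{s,z}Q_{s',z'}\|=L^{-\kappa/2}$. Thus (1) holds with
\[
R=R_0\otimes R_1\quad\text{and}\quad P_{s,z,y}=\Pi_{s,y}\otimes Q_{s,z}.
\]

\smallskip\noindent
\emph{Step 2: replacing $\xi$ by a better vector.}
Assume the hypothesis of (2). By Lemma~\ref{monogamy} and symmetry, we may suppose that $\xi$ is within $2^{-1/2}$ of $\CC_1$. Put $\Lambda=ML^\kappa$. Each $V_s$ is a unitary and is a sum of $\Lambda$ operators of the form considered in Lemma~\ref{monogamy}(1). So $V_s\CC_1\subset\Lambda\CC_1$.

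Let $d_i$ be the squared distance from $\xi$ to $\Lambda^i\CC_1$. These numbers are nonincreasing and lie in $[0,1/2]$, so $d_i-d_{i+1}\le\epsilon^2$ for some $0\le i<I$. Let $\zeta$ and $\zeta'$ be the nearest points to $\xi$ in $\Lambda^i\CC_1$ and $\Lambda^{i+1}\CC_1$, respectively. Then
\begin{equation}\label{zeta}
\zeta\in\Lambda^I\CC_1\quad\text{and}\quad\tfrac14\le\|\zeta\|\le1 .
\end{equation}
By convexity, every $\theta\in\Lambda^{i+1}\CC_1$ satisfies
\[
\|\theta-\zeta'\|^2\le\|\theta-\xi\|^2-d_{i+1}.
\]
Taking $\theta=\zeta$ gives $\|\zeta-\zeta'\|^2\le\epsilon^2$. Now put $e_s=\|V_s\xi-\xi\|\le2$. Since $\|V_s\zeta-\xi\|\le d_i^{1/2}+e_s$, taking $\theta=V_s\zeta$ gives $\|V_s\zeta-\zeta'\|^2\le\epsilon^2+4e_s$. Hence
\begin{equation}\label{almost}
\Av_s\|V_s\zeta-\zeta\|^2\le4\epsilon^2+8\,\Av_se_s\le12\epsilon^2 .
\end{equation}

Define positive trace-class operators $\omega_{s,z,y}$ and $\beta_{s,z}$ on $\HH_1$ by
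\[
\tr(\omega_{s,z,y}T)=\ip{(P_{s,z,y}\otimes T\otimes1)\zeta,\zeta},\qquad
\beta_{s,z}=\frac1M\sum_y\omega_{s,z,y}.
\]
Replacing $\zeta$ by $V_s\zeta$ changes $\omega_{s,z,y}$ to $a_{s,z,y}\omega_{s,z,y}a_{s,z,y}^*$. For any contractions $T_{z,y}$, the operator $\sum_{z,y}P_{s,z,y}\otimes T_{z,y}$ is a contraction. So \eqref{almost} gives
\begin{equation}\label{invariant}
\Av_s\sum_{z,y}\|a_{s,z,y}\omega_{s,z,y}a_{s,z,y}^*-\omega_{s,z,y}\|_1
\le2\,\Av_s\|V_s\zeta-\zeta\|\le7\epsilon .
\end{equation}

\smallskip\noindent
\emph{Step 3: $\omega_{s,z,y}$ hardly depends on $y$.}
Fix a nonzero $n\in Y$, and put $\widehat\omega_{s,z}(n)=\sum_y\mathsf e(ny)\omega_{s,z,y}$. Choose contractions $X_{s,z}$ on $\HH_1$ with $\tr(\widehat\omega_{s,z}(n)X_{s,z})=\|\widehat\omega_{s,z}(n)\|_1$, and put
\[
X=\Av_s\Bigl(W(v_s)^n\otimes\sum_zQ_{s,z}\otimes X_{s,z}\Bigr)\in\LL(R\otimes\HH_1).
\]
Then $\ip{X\zeta,\zeta}=\Av_s\sum_z\|\widehat\omega_{s,z}(n)\|_1$.

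The operator $(X^*X)^K$ is an average, over $s_1,\dots,s_{2K}$, of operators
\[
W\Bigl(n\sum_i(-1)^iv_{s_i}\Bigr)\otimes X',
\]
where each $X'$ is a contraction on $R_1\otimes\HH_1$. The partial trace over $R$ of such a term vanishes unless $\sum_i(-1)^iv_{s_i}=0$, and in that case it has norm at most $L^KL^\kappa$. By \eqref{return},
\[
\bigl\|\tr_R\bigl((X^*X)^K\bigr)\bigr\|\le C_KL^{\kappa-K}.
\]
So a known multiple of $(X^*X)^{K/2}$ lies in $\TT_1$, and \eqref{zeta} yields
\[
\ip{(X^*X)^K\zeta,\zeta}\le\Lambda^{2I}C_KL^{\kappa-K}=C_KM^{2I}/L .
\]
Since $\|\zeta\|\le1$, H\"older's inequality and \eqref{largeL} give
\[
\ip{X\zeta,\zeta}\le\|X\zeta\|\le\ip{(X^*X)^K\zeta,\zeta}^{1/(2K)}\le\epsilon/M .
\]
This holds for every $n\ne0$. As $\omega_{s,z,y}-\beta_{s,z}=M\inv\sum_{n\ne0}\mathsf e(-ny)\widehat\omega_{s,z}(n)$, we conclude that
\begin{equation}\label{constant}
\Av_s\sum_{z,y}\|\omega_{s,z,y}-\beta_{s,z}\|_1\le\epsilon .
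\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.}
From \eqref{invariant} and \eqref{constant},
\[
\Av_s\sum_{z,y}\|a_{s,z,y}\beta_{s,z}a_{s,z,y}^*-\beta_{s,z}\|_1\le9\epsilon .
\]
On the other hand, $\Av_s\sum_z\tr\beta_{s,z}=\|\zeta\|^2/M\ge1/(16M)$. So there is a pair $(s,z)$ with $\beta_{s,z}\ne0$ for which $\beta=\beta_{s,z}/\tr\beta_{s,z}$ satisfies the required estimate.
\end{proof}

\section{Products of large ideals}\label{products}

\begin{thm}\label{prime}
Let $G$ be a discrete group and $q>2$. Let $E$ and $F$ be large ideals of $B(G)$ with $E_q\subset[EF]$. Then for every subgroup $H\le G$ in the class $\PP$ we have $1_H\in E$ or $1_H\in F$. In particular, if $G\in\PP$ then $E=B(G)$ or $F=B(G)$.
\end{thm}

\begin{proof}
We first show that the subgroup generated by a ping-pong family $(h_y)$ lies in $\Sub_E\cup\Sub_F$. After repeating some of its members, we may index the family by $Y=\mathbb Z/M\mathbb Z$ for an odd prime $M$. Let $\rho$ and $\sigma$ be representations, on $\HH_1$ and $\HH_2$, with kernels ${}^\perp E$ and ${}^\perp F$.

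Fix an integer $\kappa\ge2$ with $\kappa(q-2)>4$. Let $0<\epsilon<1$, put $\eta=\epsilon^4/4$, and let $c$ be the constant of Proposition~\ref{construction}. Take the projections $P_{s,z,y}$ of Proposition~\ref{nosplit}, with $L$ so large that $m=L^2$ and $\gamma=L^{-\kappa/2}$ satisfy $\gamma\le c$ and $m\gamma^{q-2}\le c$.

Choose an orthonormal basis $e_1,\dots,e_d$ of $R$. Apply Proposition~\ref{construction}, with $J=S\times Z$, to the transposes $P_{s,z,y}^t$ relative to this basis. We obtain elements $g_{s,z}$ and a positive definite function $\Psi$. Let $\Psi(x)=\iota^*\pi(x)\iota$ be its minimal Naimark dilation. The coefficients of $\pi$ for vectors in the dense span of $\pi(G)\iota R$ lie in $\ell^q(G)$. So by \eqref{kernel},
\begin{equation}\label{contained}
\ker(\rho\otimes\sigma)={}^\perp[EF]\subset{}^\perp E_q\subset\ker\pi .
\end{equation}

Write $h_{s,z,y}=g_{s,z}h_yg_{s,z}\inv$, and put
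\[
u=\Av_s\sum_{z,y}P_{s,z,y}\otimes h_{s,z,y}\in\LL(R)\otimes C^*(G),\qquad
\xi_0=d^{-1/2}\sum_ie_i\otimes\iota e_i .
\]
Then $\|\xi_0\|^2=d\inv\tr\Psi(e)\le1+\eta$, and
\[
\re\ip{(\id\otimes\pi)(u)\xi_0,\xi_0}
=d\inv\,\Av_s\sum_{z,y}\re\tr\bigl(P^t_{s,z,y}\Psi(h_{s,z,y})\bigr)\ge1-\eta .
\]
So the spectrum of $(\id\otimes\pi)(\re u)$ contains a number greater than $1-2\eta$. By \eqref{contained}, so does the spectrum of $(\id\otimes(\rho\otimes\sigma))(\re u)$.

Let $V_s$ be the unitaries of Proposition~\ref{nosplit} for $a_{s,z,y}=\rho(h_{s,z,y})$ and $b_{s,z,y}=\sigma(h_{s,z,y})$. We have just shown that some unit vector $\xi$ satisfies $\Av_s\re\ip{V_s\xi,\xi}>1-2\eta$. Then $\Av_s\|V_s\xi-\xi\|^2<\epsilon^4$, so Proposition~\ref{nosplit}(2) applies. It gives a pair $(s,z)$ and a density operator on $\HH_1$ or on $\HH_2$. Conjugating by $\rho(g_{s,z})^*$ or by $\sigma(g_{s,z})^*$, we get a density operator that is $144M\epsilon$-invariant in trace norm under all the $\rho(h_y)$, or under all the $\sigma(h_y)$. One of the two alternatives occurs for arbitrarily small $\epsilon$. By Lemma~\ref{subgroups}(2), the group generated by the $h_y$ lies in $\Sub_E\cup\Sub_F$.

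Now let $H\le G$ belong to $\PP$. By Proposition~\ref{supply} and Lemma~\ref{subgroups}(1), every finitely generated subgroup of $H$ lies in $\Sub_E\cup\Sub_F$. If all of them lie in $\Sub_E$, then $H\in\Sub_E$. If one of them does not, then all those containing it lie in $\Sub_F$, and so $H\in\Sub_F$.
\end{proof}

\begin{rem}
The proof uses only $\ell^q$-representations in the sense of \cite{BG}. So $E_q$ may be replaced by the possibly smaller ideal that they define. A representation $\rho$ is amenable in the sense of Bekka exactly when some $\rho\otimes\rho'$ weakly contains the trivial representation \cite[Theorem~5.1]{Bek}. Thus every $G\in\PP$ has, for each $q>2$, an $\ell^q$-representation that is not weakly contained in any tensor product of two nonamenable representations.
\end{rem}

\section{$E$-crossed product duality}\label{duality}

For a representation $u$ of $G$ by unitary multipliers of a nonzero $C^*$-algebra, put $\FF(u)=(\ker u)^\perp\subset B(G)$.

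\begin{lem}\label{type}
Let $(A,\delta)$ be a nonzero coaction, and let $u:G\to\MM(A)$ be a representation with $\delta(u_x)=u_x\otimes x$ for all $x\in G$. Then $\FF(u)$ is a large ideal. If $E$ is a large ideal and $\varphi:A\to A'$ is a surjection with kernel $\JJ_\delta(E)$, then
\[
\FF(\varphi\circ u)=[\FF(u)E].
\]
\end{lem}

\begin{proof}
The map $(\id\otimes q_E)\circ\delta$ is the composition of $\varphi$ with a faithful nondegenerate homomorphism of $A'$, and that homomorphism remains faithful on $\MM(A')$. So $\varphi\circ u$ has the same kernel in $C^*(G)$ as $x\mapsto u_x\otimes q_E(x)$. The formula now follows from \eqref{kernel}. Taking $E=B(G)$ and $\varphi=\id$ shows that the nonzero, weak* closed, translation invariant subspace $\FF(u)$ is an ideal.
\end{proof}

We first show that at most one proper ideal can determine a sufficiently large dual coaction.

\begin{prop}\label{unique}
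Let $G\in\PP$, let $(B,\alpha)$ be a nonzero action, and let $\psi:(B\rtimes_\alpha G,\widehat\alpha)\to(A,\delta)$ be a large quotient. Suppose that $F=\FF(\psi\circ i_G)$ contains $E_q$ for some $q>2$. Suppose also that $(A,\delta)$ is $E$-determined from a coaction $(A_1,\delta_1)$, through a map $\varphi:A_1\to A$, where $E\ne B(G)$.

Then $E=F$. Moreover $\psi=\varphi\circ\psi_1$ for a maximalization $\psi_1:B\rtimes_\alpha G\to A_1$ such that $\psi_1\circ i_G$ is faithful on $C^*(G)$.
\end{prop}

\begin{proof}
The map $\psi$ is a maximalization of $(A,\delta)$. Since $\varphi$ is a large quotient, composing it with a maximalization of $(A_1,\delta_1)$ gives another maximalization of $(A,\delta)$. By uniqueness, $\psi=\varphi\circ\psi_1$ for a maximalization $\psi_1$ of $(A_1,\delta_1)$.

Put $F_1=\FF(\psi_1\circ i_G)$. By Lemma~\ref{type}, $F_1$ is a large ideal and
\[
[F_1E]=F\supset E_q .
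\]
As $E\ne B(G)$, Theorem~\ref{prime} gives $F_1=B(G)$. This means that $\psi_1\circ i_G$ is faithful, and it implies that $F=[B(G)E]=E$.
\end{proof}

\begin{thm}\label{main}
Let $G\in\PP$, and let $(B,\alpha)$ be an action with an invariant state. Let $F$ be a large ideal containing $E_q$ for some $q>2$, and let $(A,\delta)$ be $B\rtimes_{\alpha,F}G$ with its dual coaction. For a large ideal $E\ne B(G)$ the following are equivalent:
\begin{enumerate}
\item $(A,\delta)$ satisfies $E$-crossed product duality;
\item $(A,\delta)$ is $E$-determined from its maximalization;
\item $(A,\delta)$ is $E$-determined from some coaction;
\item $E=F$.
\end{enumerate}
If $B=\C$, so that $A=C^*_F(G)$, then any coaction as in \textup{(3)} is maximal, and is the maximalization of $(A,\delta)$.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{KLQthm}. The quotient map $\psi:B\rtimes_\alpha G\to A$ is a maximalization with kernel $\JJ_{\widehat\alpha}(F)$, so (4) implies (2). Clearly (2) implies (3).

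Assume (3). The covariant GNS representation of the invariant state has a $G$-fixed unit vector. So the ideal $\FF(i_G)$ contains $1$ and equals $B(G)$. Lemma~\ref{type} then gives $\FF(\psi\circ i_G)=F$, and (4) follows from Proposition~\ref{unique}. When $B=\C$, the same proposition says that the maximalization $\psi_1:C^*(G)\to A_1$ is faithful, hence an isomorphism.
\end{proof}

\begin{rems}\label{sharp}
(1) The range $q>2$ is optimal. For $q=2$ we could take $F=B_r(G)$. The coaction on $C^*_r(G)$ is $E$-determined from itself for every large ideal $E$, but it satisfies $E$-crossed product duality only for $E=B_r(G)$. Likewise $E_2=[E_2E_2]$, so Theorem~\ref{prime} fails for $q=2$.

(2) Discreteness cannot be dropped. Let $G=SL_2(\mathbb R)$, with complementary series $\pi_s$ for $0<s<1$, parametrized so that $\pi_s$ tends to the trivial representation as $s\to1$. For $2<p<\infty$, the spectrum of $C^*_{E_p}(G)$ consists of the tempered dual and the $\pi_s$ with $s\le1-2/p$ \cite[Section~7]{Wie}, \cite[Theorem~7.1]{FTW}. Also $\pi_s\otimes\pi_t$ contains $\pi_{s+t-1}$ when $s+t>1$ \cite{Rep}. Hence $[E_pE_r]=E_q$ when $1/p+1/r=1/q<1/2$. So $C^*_{E_q}(G)$ is $E_r$-determined from $C^*_{E_p}(G)$, although it does not satisfy $E_r$-crossed product duality.
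\end{rems}

\section{$E$-determined twice}\label{twice}

By Lemma~\ref{type}, or by \cite[Corollary~7.6]{KLQ}, the quotient $C^*_F(G)$ of $C^*_{F_1}(G)$ is $E$-determined if and only if $[F_1E]=F$. Theorem~\ref{prime} therefore shows that only the obvious cases occur.

\begin{cor}
Let $G\in\PP$, and let $F_1\supset F$ be large ideals containing $E_q$ for some $q>2$. The quotient $C^*_F(G)$ of $C^*_{F_1}(G)$ is $E$-determined for some large ideal $E$ if and only if $F_1=F$ or $F_1=B(G)$.
\end{cor}

For the ideals $E_p$ a free subgroup is all that we need.

\begin{cor}\label{Lp}
Let $G$ be any discrete group containing $\F_2$.
\begin{enumerate}
\item If $q>2$ and $1\le p,r<\infty$, then $E_q\not\subset[E_pE_r]$.
\item If $2<q<p<\infty$, then there is no large ideal $E$ with $[E_pE]=E_q$. Equivalently, the quotient $C^*_{E_q}(G)$ of $C^*_{E_p}(G)$ is not $E$-determined for any $E$.
\end{enumerate}
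\end{cor}

\begin{proof}
Let $H\le G$ be a copy of $\F_2$, so that $H\in\PP$. If $1_H\in E_p$ for a finite $p$, then repeated squaring and \eqref{holder} give $1_H\in E_2=B_r(G)$. This is impossible, because $H$ is not amenable. So (1) follows from Theorem~\ref{prime}.

Suppose that $[E_pE]=E_q$. Then $1_H\in E$ by Theorem~\ref{prime}, so $1_HE_p\subset E_q$. We rule this out by a standard argument (compare \cite{Oka}). For $0<t<1$ put $\phi_t(x)=t^{|x|}$ for $x\in H$, where $|x|$ is the word length, and put $\phi_t=0$ off $H$. By \cite{Haa}, $\phi_t$ is positive definite, and it lies in $B_r(G)$ only if $t\le3^{-1/2}$.

Choose $t$ with $3^{-1/q}<t<3^{-1/p}$. Then $\phi_t\in\ell^p(G)$, so $\phi_t=1_H\phi_t\in E_q$. Define $r$ by $1/q+1/r=1/2$, and choose $t'<3^{-1/r}$ with $tt'>3^{-1/2}$. Then $\phi_{tt'}=\phi_t\phi_{t'}\in E_qE_r\subset B_r(G)$, a contradiction.
\end{proof}

Part (2) gives negative answers to \cite[Questions~7.1 and~7.5]{KLQ}. Part (1) settles the problem in \cite[Remark~8.3]{KLQ} for these groups: when $1/p+1/r=1/q$, we have $[E_pE_r]=E_q$ if and only if $q\le2$.

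We finish with squares of ideals. The canonical comultiplication on $C^*_E(G)$ is faithful if and only if $[E^2]=E$ \cite[Corollary~7.9]{KLQ}. Let $E_0$ be the weak* closure of $c_0(G)\cap B(G)$. Let $E_{\mathrm{wm}}$ be the weak* closure of the space of coefficients of weakly mixing representations, that is, of the part of $B(G)$ orthogonal to the almost periodic functions. The next result extends \cite[Proposition~8.4]{KLQ}, and it answers \cite[Question~8.5]{KLQ} for countable groups in $\PP$.

\begin{cor}
Let $G\in\PP$, and let $E$ be a large ideal containing $E_q$ for some $q>2$. Then the comultiplication on $C^*_E(G)$ is faithful if and only if $E=B(G)$. If $G$ is countable, then
\begin{enumerate}
\item $[E_0^2]=E_0$ if and only if $G$ has the Haagerup property;
\item $[E_{\mathrm{wm}}^2]=E_{\mathrm{wm}}$ if and only if $G$ does not have property \textup{(T)}.
\end{enumerate}
\end{cor}

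\begin{proof}
The first assertion is Theorem~\ref{prime} with $E=F$. It applies to $E_0$ and $E_{\mathrm{wm}}$, because $G$ is infinite and so $E_q\subset E_0\subset E_{\mathrm{wm}}$. Now $1\in E_0$ exactly when some $c_0$-representation has almost invariant vectors, and this is the Haagerup property. Similarly, $1\in E_{\mathrm{wm}}$ exactly when some weakly mixing representation has almost invariant vectors. By \cite{BV}, this happens if and only if $G$ does not have property (T).
\end{proof}

\begin{q}
Corollary~\ref{Lp} holds for every discrete group containing $\F_2$, but we have proved Theorem~\ref{main} only for groups in $\PP$. Does it hold for every discrete group containing $\F_2$?
\end{q}

\end{document}
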